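\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Superpolynomial improvement of quantum annealing by site-dependent coupling to the environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a few spins suggest that an Ising annealer performs better
when each spin has its own coupling strength to the environment. We prove
that the gain can be superpolynomial. Within the secular Bloch-Redfield
equation we construct two-body Ising problems on $N$ spins which are solved
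in polynomial time with two coupling strengths, whereas every uniform weak
coupling, zero included, needs time $e^{\Omega(\sqrt N)}$ for {\emph{every}}
annealing time. We find the required spread of couplings up to a constant
factor. We also show that a classical Ising system, relaxing into a single
bath through three coupling strengths, can execute any quantum circuit.
Hence there are problems on which the engineered annealer is efficient,
while the uniformly coupled annealer is not, and neither is any classical
algorithm unless factoring is easy.
\end{abstract}
\maketitle

\section{Introduction}

A quantum computer factors integers in polynomial time \cite{Shor}, but it
is much less clear what analogue quantum hardware offers in optimisation.
Many combinatorial problems reduce to finding the ground state of an Ising
model \cite{Lucas}, and quantum annealing searches for this state by turning
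off a transverse field \cite{Kadowaki,Farhi}.

The adiabatic theorem \cite{Kato} guarantees success if the field is removed
slowly enough. An avoided crossing between distant minima can, however, make
the required time exponentially long \cite{AminChoi,Altshuler}. Proposed
remedies include site-dependent transverse fields \cite{DicksonAmin,Susa}
and deliberately fast sweeps \cite{Crosson}.

The environment is a further resource, since relaxation returns population
to low energies \cite{Amin2008,Dickson2013}. Najafabadi {\emph{et al.}}
\cite{Source} proposed tuning the coupling of each spin separately, and
found in simulations of up to seven spins that this raises the success
probability. They did not determine how the gain scales with size. More
recent numerical work compares coupling patterns for ten spins
\cite{ZhouWu} and optimises site-dependent noise for transport
\cite{Lawrence}. The analytical gain from dissipation in Ref.~\cite{ZhouWu}
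is quadratic, from the inverse square of the gap to the inverse gap.
Superpolynomial advantages over classical computation have been obtained
with other ingredients: designed many-body jump operators \cite{Verstraete},
cooling of non-commuting Hamiltonians \cite{Chen}, non-monotonic fields
\cite{Werner}, and black-box cost functions \cite{Zheng}. We know of no
earlier asymptotic separation between uniform and site-dependent coupling
in quantum annealing.

Here we prove such a separation in the setting of Ref.~\cite{Source}: an
Ising model with two-body interactions, an exponentially decaying field, and
one Ohmic bath. The lower bound covers all annealing times, from the sudden
quench to the adiabatic regime. We then show that the same setting is
computationally universal, which extends the separation to problems believed
to be classically hard. The first construction uses complete bipartite
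graphs, a standard source of metastability \cite{Hollander}, and crossings
of the kind described in Ref.~\cite{AminChoi}. Non-uniform update rates also
appear in lower bounds for the classical Metropolis process \cite{CMRW}. The
second construction uses a Feynman-type clock \cite{Feynman} and the dark
states of collective emission \cite{Dicke,Beige}.

\section{Model}

We set $\hbar=1$ and call spin $i$ {\emph{on}} if
$\nu_i=(1-\sigma_i^z)/2$ equals one. The Ising Hamiltonian $H_G$ is a
quadratic polynomial in the $\nu_i$, and
\begin{equation*}
 H=H_G-\Gamma X,\qquad X=\sum_i\sigma_i^x,\qquad
 \Gamma=\Gamma_0e^{-t/\tau}.
\end{equation*}
The annealing time $\tau=0$ denotes a sudden quench. Initially all spins
point along the field, a state we write as $\ket{+}$. They couple to a common
bath through $A=\sum_i\kappa_i\sigma_i^x$, with $\kappa_i\ge0$. We use the
fully secular Bloch-Redfield equation in the instantaneous eigenbasis
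\cite{Davies,Albash}, omitting the Lamb shift as in Ref.~\cite{Source}:
\begin{align}
 \dot\rho&=-i[H,\rho]+\cD\rho\equiv\cL\rho,\label{eq:ME}\\
 \cD\rho&=\sum_\omega\gamma(\omega)\Bigl(A_\omega\rho A_\omega^\dagger
 -\tfrac12\{A_\omega^\dagger A_\omega,\rho\}\Bigr).\nonumber
\end{align}
Here $A_\omega=\sum_E\Pi_{E-\omega}A\Pi_E$, where $\Pi_E$ are the spectral
projectors of $H$. The Ohmic rate is
$\gamma(\omega)=\omega e^{-|\omega|/\omega_c}/(1-e^{-\beta\omega})$, with its
prefactor absorbed in $\kappa_i^2$. We allow any inverse temperature
$\beta\ge1$. For $\omega_c\ge1$ the function $\gamma$ has an absolute
Lipschitz constant, and for $\omega\ge0$
\begin{equation}\label{eq:rates}
 \omega e^{-\omega/\omega_c}\le\gamma(\omega)\le\omega+1,\qquad
 \gamma(-\omega)\le(\omega+1)e^{-\omega}.
\end{equation}
Since $\sum_\omega A_\omega^\dagger A_\omega=\sum_E\Pi_EA^2\Pi_E$, the adjoint
dissipator has norm at most $2\|A\|^2\max\gamma$, the maximum being over the
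Bohr frequencies. If $\phi$ is a non-degenerate eigenvector of $H$, dropping
the positive gain terms gives
\begin{equation}\label{eq:loss}
 -\cD^\dagger\proj{\phi}\le\sum_{\phi'\ne\phi}
 \gamma(E_\phi-E_{\phi'})\,|\bra{\phi'}A\ket{\phi}|^2 .
\end{equation}

Our building block is a complete bipartite graph which we call a
{\emph{trap}}. Let $m$ be a large odd integer, $n=m^{10}$ and $W=n/m$. A
trap has $m$ {\emph{hubs}} and $n$ {\emph{leaves}}. With $x$ hubs and $y$
leaves on, its basic energy is
\begin{equation*}
 V_0=2xy-Wx-y .
\end{equation*}
Every flip changes $V_0$ by an odd integer. The minimum $-n$ is attained at
$f=(x{=}0,y{=}n)$ and at $g=(x{=}m,y{=}0)$, and all other values are at least
$1-n$.

We take $n$ {\emph{light}} traps with energy scale $J_1=n$ and $n$
{\emph{heavy}} traps with scale $J_2=n^{2q}$, where $q$ is an integer
constant. There are $N=2n(n+m)\le4n^2$ spins, and
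\begin{equation}\label{eq:HG}
 H_G=\sum_{\rm traps}J\,(V_0-n^{-5}x)+n^{-10}\sum_{i=1}^N(i+3^{-i})\nu_i ,
\end{equation}
with $J=J_1$ or $J_2$. We write the energy of one trap as $JV$, where
$V=V_0+v$ and $\|v\|\le n^{-4}$. Its ground state is $g$, and the false
minimum $f$ lies higher by $\delta=V(f)-V(g)=(1+o(1))\,mn^{-5}$. We also
allow $H_G$ to contain a further block of spins, with integer energies,
which does not interact with the traps.

The last sum in Eq.~\eqref{eq:HG} removes accidental degeneracies. Apart
from the terms in $3^{-i}$, all energies are multiples of $n^{-10}$. Balanced
ternary expansions are unique, so an energy difference determines which trap
spins were flipped, and in which direction. Hence the levels of a trap are at
least $n^{-10}3^{-N}$ apart, and none of its non-zero Bohr frequencies occurs
in any other trap or block. The eigenvalues are analytic in $\Gamma$
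\cite{KatoBook}, so the latter property persists for all but finitely many
$\Gamma\le\Gamma_0$. For almost all times the blocks therefore share only the
jump operator $A_0$. Its cross terms vanish on observables of a single block,
so each reduced state obeys Eq.~\eqref{eq:ME} on its own.

We fix $\Gamma_0=n^3J_2$ and take any $\omega_c\ge2nJ_2$, which exceeds every
single-flip energy. Couplings are called {\emph{weak}} if all
$\kappa_i^2\le1/J_2$. At this limit a heavy spin already relaxes in a time of
order one or less. The range thus contains every uniform coupling allowed by
the Born-Markov condition of Ref.~\cite{Source}, which requires relaxation
times much longer than $\beta$.

Until Theorem~\ref{thm:univ}, $\poly$ denotes a quantity bounded for large
$n$ by $n^C$, with $C$ independent of $q$. We choose $q$ much larger than the
finitely many exponents $C$ that occur. For one weakly coupled trap,
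\begin{equation}\label{eq:norm}
 \|A\|^2\le4n^2/J_2\le1,\qquad \|\cD^\dagger\|\le\poly .
\end{equation}

\section{Results}

Let $P(t)$ be the probability that a measurement at time $t$ finds every trap
in $g$.

\begin{theorem}\label{thm:sep}
There is a constant $q$ such that the following holds for large $n$, weak
couplings, $\beta\ge1$ and $t\le e^{n/3}$.

(a) If $\max_i\kappa_i^2\le(W/120)\min_i\kappa_i^2$, then $P(t)\le e^{-n}$
for every $\tau\ge0$. This includes all uniform couplings and the isolated
system.

(b) Give each leaf the coupling $\kappa$ and each hub the coupling
$\kappa/\sqrt{100W}$. If $\tau\le n^{-3q}$, then $P(t)=1-o(1)$ for
$t\ge1+1000W/\kappa^2$.
\end{theorem}

The two energy scales are what allow us to treat all $\tau$. Any anneal is
either adiabatic for the heavy traps or sudden for the light ones. In the
first case the heavy traps follow the branch ending in $f$. In the second the
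light traps relax to $f$, unless the leaves are coupled much more strongly
than the hubs.

The common bath correlates the traps, so their failure probabilities cannot
simply be multiplied. We use the following substitute, in which $\cL$ and
$A_0$ refer to a single trap.

\begin{lemma}\label{lem:prod}
On each of $n$ traps let $O_j\ge\frac12$ be a piecewise smooth observable
with $\dot O_j+\cL^\dagger O_j\le a$ and $\|[A_0,O_j]\|\le b$, where
$a,b\ge0$ depend on time. Suppose that, uniformly in $j$,
\begin{gather*}
 \int_0^ta=o(1),\qquad\int_0^tb^2=o(1/n),\\
 \bra{+}O_j(0)\ket{+}=1+o(1),\quad
 \bra{g}O_j(t)^{-1}\ket{g}\le\tfrac13+o(1).
\end{gather*}
Allow $O_j$ one jump, after which it is at most $1+o(1)$ times its previous
value. Then $P(t)\le e^{-n}$.
\end{lemma}

\begin{proof}
Put $O=\bigotimes_jO_j$. The full adjoint generator acts on $O$ as the sum of
the single-trap generators plus the cross term
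\begin{equation*}
 -\frac{\gamma(0)}2\sum_{j\ne k}[A_0,O_j]\otimes[A_0,O_k]
 \otimes\bigotimes_{l\ne j,k}O_l .
\end{equation*}
Conjugating with $O^{-1/2}$ and using $\gamma(0)\le1$ gives
$\frac{d}{dt}\langle O\rangle\le(2na+2n^2b^2)\langle O\rangle$. Hence
$\langle O\rangle\le(1+o(1))^n$ at time $t$. Since
$\proj{g}\le\bra{g}O_j^{-1}\ket{g}\,O_j$, we obtain
$P(t)\le(\frac13+o(1))^n\le e^{-n}$.
\end{proof}

{\emph{The isolated trap.}} We first need the spectrum of
$h=V-\lambda X$. Let $\lambda_1=n^{-2}$.

\begin{lemma}\label{lem:spec}
(i) For $\lambda\ge\lambda_1$ the ground state $\psi$ of $h$ has a gap of at
least $1/\poly$, and $\langle g|\psi\rangle=o(1)$.

(ii) For $\lambda\le\lambda_1$ let $\psi$ instead be the ground state of
$h+\proj{g}$. Then $|\langle g|\psi\rangle|\le e^{-4n}$ and
$\|\partial_\lambda\psi\|=O(n)$. Outside an interval $I$ with
$\int_Id\lambda/\lambda\le\poly\,e^{-2n}$, the vector $\psi$ is within
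$O(e^{-2n})$ of a non-degenerate eigenvector $\phi$ of $h$. A second
eigenvector $\phi'$ obeys $\bra{\phi'}\sigma_i^x\ket{\phi}=O(e^{-2n})$ for
all $i$, and all other levels lie at least $\frac12$ above $\phi$. At
$\lambda_1$, $\phi$ is the ground state.
\end{lemma}

\begin{proof}
(i) We find a number $E$, a unit vector $\Phi$ with
$\langle g|\Phi\rangle=o(1)$, and $\Delta\ge1/\poly$ such that
\begin{align}
 h&\ge E+\Delta(1-\proj{\Phi})-o(\Delta),\nonumber\\
 \bra{\Phi}h\ket{\Phi}&\le E+o(\Delta).\label{eq:trial}
\end{align}
By the min-max principle the gap is then at least $\Delta/2$, and
$|\langle\Phi|\psi\rangle|=1-o(1)$.

For $\lambda\ge n^{2/3}$ write
\begin{equation*}
 h=E+h_0+(2x-1)(y-n/2)+v,
\end{equation*}
where $h_0$ is $(n-W)x-\lambda X$ shifted to have ground energy zero. It
describes free spins and has gap $2\lambda$. Let $\Phi$ be its ground state,
and let $d$ count the leaves pointing against the field, so that
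$h_0\ge2\lambda d$. We have $y-n/2=-\frac12(S+S^\dagger)$, where
$S=\sum_{\rm leaves}\ket{+}\bra{-}$ obeys $S^\dagger S\le nd$ by the
Cauchy-Schwarz inequality. Therefore
\begin{equation*}
 \pm(2x-1)(y-n/2)\le m\sqrt n\,(1+d).
\end{equation*}
As $m\sqrt n=o(\lambda)$, Eq.~\eqref{eq:trial} holds with $\Delta=\lambda$.

For $\lambda_1\le\lambda\le n^{2/3}$ we first omit $v$ and the transverse
field on the hubs. Then $x$ is conserved and the leaves are free. The lowest
energy at given $x$ is $E_x=-Wx-\frac n2\zeta(2x-1)$, where
$\zeta(z)=\sqrt{z^2+4\lambda^2}-z$ is decreasing. Thus for $x\ge1$
\begin{equation*}
 E_x-E_0=n-Wx+\tfrac n2\bigl[\zeta(1)-\zeta(2x-1)\bigr].
\end{equation*}
This is at least $W$ for $1\le x<m$. For $x=m$ it is at least
$\frac n2[\zeta(1)-\zeta(3)]\ge cn\min(\lambda^2,1)$, with a constant $c>0$.
The sector $x=0$ has a ground state $\Phi$ with gap
$\sqrt{1+4\lambda^2}$. Let $\Pi$ project on $1\le x<m$. The omitted hub field
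has norm $\lambda m\le W/4$, and has no matrix elements within the range of
$1-\Pi$. It is therefore bounded below by
$-\frac W2\Pi-4\lambda^2m^2/W$. Take $E=E_0$ and
$\Delta=\min\{\max(1,\lambda),cn\lambda^2\}$. Both $\|v\|$ and
$\lambda^2m^2/W=\lambda^2n^{-0.7}$ are $o(\Delta)$, so Eq.~\eqref{eq:trial}
holds again.

(ii) Let $\chi$ be the ground state of $h+\proj{f}$, and let $\epsilon_f$ and
$\epsilon_g$ be the ground energies belonging to $\psi$ and $\chi$. At
$\lambda=0$ these states are $f$ and $g$, with gaps $1-o(1)$. For complex
$|\lambda|\le1/(10n)$ we have $\|\lambda X\|\le\frac18$, so their projectors
and energy shifts are analytic and bounded there \cite{KatoBook}. Cauchy's
estimate gives the bound on $\partial_\lambda\psi$. The Taylor coefficient of
order $k$ flips at most $k$ spins. Hence the part of $\psi$ at Hamming
distance $k$ or more from $f$ has norm $O((10/n)^k)$, and likewise for $\chi$
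and $g$. Since $f$ and $g$ differ in every spin, $\langle g|\psi\rangle$,
$\langle f|\chi\rangle$ and $\bra{\chi}\sigma_i^x\ket{\psi}$ are at most
$e^{-4n}$ in modulus.

Both energies are even in $\lambda$, as conjugation by $\prod_i\sigma_i^z$
shows. Put $\mu=\lambda^2$. The second-order coefficients are $-n(1+o(1))$
for $\epsilon_f$ and $-(1+o(1))[n/(2m-1)+m/W]=o(n)$ for $\epsilon_g$. With
Cauchy's estimate for the remainder,
\begin{equation*}
 \partial_\mu(\epsilon_g-\epsilon_f)=n(1+o(1))+O(n^4\mu)=n(1+o(1)).
\end{equation*}
The difference starts at $-\delta$ and reaches $(1+o(1))n^{-3}$ at
$\lambda_1$. The set $I$ on which $|\epsilon_g-\epsilon_f|\le e^{-2n}$ is thus
an interval of length $O(e^{-2n})$ in $\mu$, located at $\mu\ge n^{-6}$.

Finally, $\psi$ and $\chi$ solve the eigenvalue equation of $h$ up to errors
$e^{-4n}$. Because $\|\lambda X\|\le2/n$, exactly two levels of $h$ lie
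within $o(1)$ of $-n$, and the others exceed $1-n-o(1)$. Outside $I$ these
two levels are split by at least $e^{-2n}/2$. Their eigenvectors $\phi,\phi'$
are therefore within $O(e^{-2n})$ of $\psi,\chi$.
\end{proof}

{\emph{Slow annealing.}} We prove Theorem~\ref{thm:sep}(a) for
$\tau\ge n^{-q}$ by applying Lemma~\ref{lem:prod} to the heavy traps. For
these $H=J_2h$, where $\lambda=\Gamma/J_2$ decreases from $n^3$ with
$\dot\lambda=-\lambda/\tau$. Let $Q=\proj{\psi}$.

While $\lambda\ge\lambda_1$ we take
\begin{equation*}
 O=3-2(Q+Y),\qquad Y=\frac{i}{J_2}(R\dot QQ-Q\dot QR),
\end{equation*}
where $R$ is the reduced resolvent of $h$ at its ground energy. This is the
usual first adiabatic correction, and it satisfies $\dot Q+i[H,Y]=0$. Hence
\begin{equation*}
 \dot O+\cL^\dagger O=-2(\dot Y+\cD^\dagger Y+\cD^\dagger Q).
\end{equation*}
Lemma~\ref{lem:spec}(i) gives $\|Y\|\le\poly\,\lambda/(J_2\tau)$ and
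$\|\dot Y\|\le\poly\,\lambda/(J_2\tau^2)$, while $\int\lambda\,dt\le n^3\tau$.
So $\|Y\|$, $\int\|Y\|$, $\int\|\dot Y\|$ and $\int\|\cD^\dagger Y\|$ are all
at most $\poly\,n^{-q}$. Every transition out of $\psi$ costs at least
$J_2/\poly\ge n$, so $-\cD^\dagger Q\le e^{-n/2}$ by Eqs.~\eqref{eq:rates} and
\eqref{eq:loss}. Since $Q$ commutes with $A_0$, we may take $b=4\|Y\|$.

For $\lambda<\lambda_1$ we take $O=3-2Q$, and the jump in $O$ has norm
$o(1)$. Now $\int\|\dot Q\|=O(n\lambda_1)=o(1)$ and
$\|[H,Q]\|\le2J_2e^{-4n}$. Outside $I$, replacing $Q$ by $\proj{\phi}$ changes
$\cD^\dagger Q$ by at most $\poly\,e^{-2n}$. The rate from $\phi$ to $\phi'$
is at most $\poly\,e^{-4n}$, and all other transitions cost at least $J_2/2$.
Thus again $-\cD^\dagger Q\le e^{-n/2}$, and $b=O(e^{-2n})$. The interval $I$
is reached only if $\tau\le t$, and is crossed in a time at most
$\poly\,te^{-2n}$. There it suffices to use Eq.~\eqref{eq:norm} and $b\le6$.

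For $t\le e^{n/3}$ both integral conditions of Lemma~\ref{lem:prod} follow.
Initially $\psi=\ket{+}+o(1)$, because $\|V\|\le n^2$ and $\lambda=n^3$. At all
times $\langle g|\psi\rangle=o(1)$, so
$\bra{g}O^{-1}\ket{g}=\frac13+o(1)$. Hence $P(t)\le e^{-n}$. This part did not
use the restriction on the spread of the couplings.

{\emph{Fast annealing.}} Now let $\tau<n^{-q}$. After the time
$t_1=\tau(N^2+\ln\Gamma_0)\le\poly\,\tau$ we have $\Gamma\le e^{-N^2}$, and a
trap behaves classically. Let $\cG$ generate the Markov chain in which spin
$i$ flips at the rate $\kappa_i^2\gamma(\omega)$, where $\omega$ is the energy
released.

\begin{lemma}\label{lem:cl}
After $t_1$, every function $u$ of the configuration of a trap with
$|u|\le3$ satisfies
$\|\cL^\dagger u-\cG u\|+\|[A_0,u]\|\le2^{O(N)}\Gamma$.
\end{lemma}

\begin{proof}
By the bound on the level spacing, each configuration $z$ is within
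$2^{O(N)}\Gamma$ of an eigenvector $\phi_z$ of $H$, and the same holds for the
energies. The operator $\tilde u=\sum_zu(z)\proj{\phi_z}$ commutes with $H$
and $A_0$. Moreover $\cL^\dagger\tilde u$ is diagonal in this basis, with
entries
\begin{equation*}
 \sum_{z'}\gamma(E_z-E_{z'})\,|\bra{\phi_{z'}}A\ket{\phi_z}|^2\,[u(z')-u(z)].
\end{equation*}
As $\gamma$ is Lipschitz, these differ from $\cG u(z)$ by $2^{O(N)}\Gamma$.
Replacing $\tilde u$ by $u$ costs the same.
\end{proof}

The integrated error is at most $2^{O(N)}e^{-N^2}$. Uphill flips cost at
least $n/2$, so their total rate is at most $\poly\,e^{-n/2}$. Both are
negligible up to $t=e^{n/3}$, and we need only follow downhill flips.

We apply Lemma~\ref{lem:prod} to the light traps. Up to $t_1$ take
$O=3-2\proj{+}$. It commutes with $X$, so $a\le\poly$ and $b\le6$, and this
period lasts at most $\poly\,n^{-q}$. After $t_1$ take $O=1+2u$, with
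\begin{equation*}
 u=\min\bigl\{1,\;2^x(1+15/W)^{n/4-y}\bigr\}.
\end{equation*}
We claim that downhill flips do not increase $u$ on average. This is clear
where $u=1$. Elsewhere $y>n/4$, and it suffices to treat the untruncated
expression. If $x=0$, leaves can only turn on, which lowers it. If $x\ge1$,
spins can only turn off, and by Eq.~\eqref{eq:rates} the total rates obey
\begin{equation*}
 \Lambda_{\rm leaf}\le2J_1xy\max_i\kappa_i^2,\qquad
 \Lambda_{\rm hub}\ge\tfrac12J_1xy\min_i\kappa_i^2 .
\end{equation*}
Under the hypothesis of part (a),
$\Lambda_{\rm leaf}\le(W/30)\Lambda_{\rm hub}$. The drift is therefore at most
$u\,(15\Lambda_{\rm leaf}/W-\Lambda_{\rm hub}/2)\le0$, as claimed.

It remains to check the jump at $t_1$. For $y\ge n/3$ we have
$u\le2^me^{-(5/4-o(1))m}=o(1)$, so $\bra{+}u\ket{+}=o(1)$. Since $0\le u\le1$,
it follows that $u\le1-\proj{+}+o(1)$, which is the required bound. Finally,
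$u(g)=1$ and $\langle g|+\rangle=o(1)$, so
$\bra{g}O^{-1}\ket{g}=\frac13+o(1)$ in both periods. This completes the proof
of part (a).

{\emph{Site-dependent couplings.}} For part (b), consider a trap of either
scale $J$. Its overlap with $\ket{+}$ decreases at a rate at most
$\poly\,J_2$. At the time $t_1\le1$ it is therefore within trace distance
$\poly\,n^{-q/2}$ of $\ket{+}$. Lemma~\ref{lem:cl}, applied to the solution of
the backward equation of $\cG$, shows that its populations then follow the
classical chain from a uniformly random configuration.

Put $s=100W$. While $x,y\ge1$, the rates for turning spins off obey
\begin{equation*}
 \Lambda_{\rm leaf}\ge\tfrac13\kappa^2Jxy,\qquad
 \Lambda_{\rm hub}\le2\kappa^2Jxy/s\le6\Lambda_{\rm leaf}/s .
\end{equation*}
Consider $w=2^{-x}(1+7/s)^y$. Turning a hub on lowers $w$, and the other
flips give the drift
$w\,[\Lambda_{\rm hub}-7\Lambda_{\rm leaf}/(s+7)]\le0$. Thus $w$ is a
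supermartingale until $x$ or $y$ vanishes. Its initial mean is at most
$(3/4)^me^{0.07m}<0.81^m$, and $w\ge1$ when $x=0$. Except with probability
$0.81^m$, the chain therefore reaches $y=0$ with $x\ge1$. From there the only
downhill flips turn hubs on, and it ends in $g$.

Along such a path $y$ decreases, so each hub turns off at most once and on at
most once. There are at most $n+2m$ flips, each with a waiting time of rate
at least $n\kappa^2/(3s)$. By the Chernoff bound they are completed within the
time $10s/\kappa^2$, except with probability $e^{-\Omega(n)}$. A union bound
over the $2n$ traps proves part (b).\hfill$\square$

{\emph{Repeated experiments.}} Under part (a), the probability of missing the
ground state in $k$ runs is at least $1-ke^{-n}$. This remains true if
$\tau$, the duration and the nearly uniform couplings are learned from
earlier runs. Success needs either $e^{\Omega(\sqrt N)}$ runs or one run of
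that length, whereas a single run of polynomial length suffices in part (b).
The two parts locate the required ratio of largest to smallest
$\kappa_i^2$ between $W/120$ and $100W$.

The successful couplings depend only on the degree of a spin, and do not
reveal the ground state. Conjugating $H_G$ by any product of $\sigma_i^x$
leaves $X$, $A$ and $\ket{+}$ unchanged, so the same couplings solve $2^N$
problems with $2^N$ different ground states. Theorem~\ref{thm:sep} also holds
if each spin has its own bath. The same estimates apply, and the cross term
in Lemma~\ref{lem:prod} is absent.

{\emph{Classically hard problems.}} The traps are easy for a classical
computer. We now show that the engineered annealer can also solve every Ising
problem that a quantum computer can. From here on $\poly$ is a polynomial in
$\ell$, and $o(1)$ refers to large $\ell$.

\begin{theorem}\label{thm:univ}
Let $H_P$ be a two-body Ising Hamiltonian on $k$ spins, with integer
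coefficients in the $\nu_i$. Suppose that a circuit of Hadamard, Toffoli and
NOT gates, acting on $\ket{0\cdots0}$, outputs a ground state of $H_P$ with
probability $p$. Let $\ell$ bound $k$, the size of the circuit and the sum of
the absolute coefficients. In polynomial time one can construct a two-body
Ising Hamiltonian $H_C$, with polynomially bounded integer coefficients, and
couplings taking three positive values, such that:

(a) the ground states of $H_C$, read on $k$ marked spins, are exactly those
of $H_P$;

(b) for $\tau=0$, $\beta\ge1$ and $\omega_c$ above all single-flip energies,
the system is in a ground state with probability at least $p/4-o(1)$ after a
polynomial time.

The couplings may be reduced by any common polynomial factor.
\end{theorem}

\begin{proof}
Four operations suffice: preparing $\ket0$, preparing $\ket+$, permuting the
basis states of three qubits, and measuring $\sigma^x$ with the outcome
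recorded in a new qubit. Indeed, measuring half of a Bell pair leaves a qubit
in $\ket-$ with probability $\frac12$. A Toffoli gate aimed at this qubit
leaves it unchanged and acts as a controlled-$Z$. To apply a Hadamard gate to
a qubit, couple it to a new $\ket+$ by a controlled-$Z$, measure it, and flip
the new qubit if the outcome is $\ket-$ \cite{ZLC}. We end the circuit with
identity permutations on the outputs.

{\emph{Work spins.}} We measure energies in units of $8\ell$. Between two
operations a qubit is stored in a {\emph{cell}} of two spins, called rails 0
and 1. Its value is the rail that is on. A permutation $\pi$ consumes three
cells and creates three new ones. It also has a {\emph{link}} cell of eight
spins, labelled by $z\in\{0,1\}^3$. The coefficients of $\nu_i\nu_j$ are:
\begin{itemize}
\item $+100$ within any cell;
\item $-8$ between link spin $z$ and the three input rails given by $z$, and
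also the three output rails given by $\pi(z)$;
\item $-8$ between both rails of a measured cell and rail 1 of its record,
and $+8$ between them and rail 0.
\end{itemize}
The total attraction on a spin is at most $64$. The marked spins are the
1-rails of the final output cells. We place $H_P$ on them, which changes any
energy difference by at most $\frac18$.

The computation consists of stages $s=0,\dots,M$. Each stage assigns a field,
that is, a coefficient of $\nu_i$, to every work spin. Cells not yet created
or already consumed are empty and have the field $101$. Occupied cells at rest
have the field $-5$. Apart from $H_P$, a flip in either kind of cell costs at
least $5$. Stages $0$ and $M$ use only these two fields. To fill a cell that
interacts with $j$ occupied cells we give it the field $8j-1$, and to empty it
the field $8j+1$. Let all work spins have the coupling $\kappa$, and take the
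temperature to be zero for now.

A permutation takes eight stages: fill the link, fill each output, empty each
input, and empty the link. In each stage, and for each basis state of the
qubits, exactly one flip is downhill. It releases the energy $1$, and from the
resulting configuration only the reverse flip costs $1$. On encoded states
$A_1$ is therefore $\kappa$ times an isometry, and $A_1^\dagger A_1=\kappa^2$.
The decay rate is independent of the data, and the jump preserves
superpositions. Filling a cell with $j=0$ prepares $\ket+$ in the same way.
Giving its rail 1 the field $101$ prepares $\ket0$ instead.

A measurement takes three stages. First we empty the cell with $j=0$. Both
rails now emit at frequency $1$, so $\ket+$ decays while $\ket-$ is dark. At
long times this is a projective measurement of $\sigma^x$. Second, we keep
these fields and give rails 0 and 1 of the record the fields $-1$ and $7$. If
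the measured cell is empty only rail 0 turns on, and if it is dark only rail
1 does. In both cases the energy released is $1$, and afterwards only the
reverse flip costs $1$. Third, with the record at rest, we give the measured
rails the fields $9$ and $11$. The dark state, which is not entangled with the
data, then decays at the distinct frequencies $1$ and $3$. No other flip
shares these frequencies.

$H_P$ acts only during the final identity permutations, where it shifts the
frequency $1$ by at most $\frac18$. There each $A_\omega$ still maps distinct
configurations to distinct ones, and $A_\omega^\dagger A_\omega$ is diagonal.
The output probabilities are thus unchanged.

{\emph{Clock and reset.}} Let $U_s$ be the energy of the work spins in stage
$s$. Add clock spins with occupations $c_1,\dots,c_M$ and one reset spin with
occupation $r$, and set
\begin{align*}
 \frac{H_C}{8\ell}={}&U_0+\sum_{s=1}^Mc_s(U_s-U_{s-1})\\
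 &-K\sum_{s=1}^Mc_s+4K\sum_{s=1}^{M-1}c_{s+1}(1-c_s)\\
 &+r\Bigl(2F+1+4F\sum_ii\,\nu_i\Bigr).
\end{align*}
The last sum enumerates the work and clock spins as $i=1,2,\dots$. The odd
integer $K$ exceeds twenty times the norm of the first line. The integer $F$
exceeds every flip energy of these spins at $r=0$. As $U_s-U_{s-1}$ contains
only fields, $H_C$ is two-body.

In a ground state $r=0$ and all $c_s=1$, so the work spins minimise $U_M$.
Cells with the field $101$ are then empty, and every other cell has exactly
one rail on. The latter cells interact only through $H_P$, which proves (a).

{\emph{Dynamics.}} Give the clock spins the coupling $\theta\kappa$ and the
reset spin the coupling $\theta^2\kappa$. All fields above are odd and all
interactions even, apart from $H_P$. Every flip therefore has $|\omega|\ge7\ell$
in the original units, and the generator differs from its zero-temperature
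form by at most $\poly\,e^{-7\ell}$. We may neglect this over polynomial
times. Each downhill flip of spin $i$ has a rate between $\kappa_i^2$ and
$\poly\,\kappa_i^2$. We may also drop the term $-i[H_C,\rho]$, which commutes
with $\cD$ and preserves populations.

Initially $r=1$ with probability $\frac12$. In this sector turning off spin
$i$ releases an energy within $F$ of $4Fi$, while turning off the reset spin
releases $2F+1$ modulo $4F$. No two spins share a frequency, so the
populations follow a classical chain in which spins only turn off. After a
time $\ell/(\theta\kappa)^2$ all work and clock spins are off, except with
probability $\poly\,e^{-\ell}$. The reset spin flips earlier with probability
at most $\poly\,\theta^2$. Its later decay thus starts stage $0$ from the
all-off configuration. All other quantum trajectories add a non-negative
amount to the success probability.

In stage $s$ we have $c_1=\dots=c_s=1$ and the other clock spins are off. The
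only downhill clock flip turns on $c_{s+1}$, releasing between $0.9K$ and
$1.1K$. From the resulting configuration no other uphill flip has a cost in
this range. Its jump operators therefore flip $c_{s+1}$ and measure only
$U_{s+1}-U_s$. Fields are uniform within a cell, except in the preparation of
$\ket0$, the writing of a record and the disposal of a dark state. Hence this
measurement depends only on measurement outcomes and on the discarded dark
state, and it does not disturb the encoded qubits.

Within a time $\ell/\kappa^2$ the work spins complete their stage up to an
error $O(e^{-\ell})$ in trace norm. During this time the clock changes the
state by at most $\poly\,\theta^2$. We choose an inverse polynomial $\theta$
for which these errors sum to $o(1)$ over all stages. The reset and the $M$
clock flips each have a rate of at least $\theta^4\kappa^2$. By Markov's
inequality they are over after the time $\ell(M+1)/(\theta^4\kappa^2)$, except
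with probability $1/\ell$. Stage $M$ is stationary. The reset spin and the
preparation of $\ket-$ each cost a factor $\frac12$, which gives (b).
\end{proof}

The common bath is essential here. With separate baths the populations after
a quench follow a classical Markov chain, which is easy to sample.

\begin{corollary}
Given a composite integer, one can construct in polynomial time a two-body
Ising problem whose ground states all reveal a non-trivial factor.
Site-dependent weak couplings find a ground state in polynomial time with
probability at least $\frac18-o(1)$. Every uniform weak coupling has success
probability at most $e^{-n}$, for all $\tau$ and all $t\le e^{n/3}$, where $n$
exceeds the number of digits.
\end{corollary}

\begin{proof}
Take a circuit of AND and NOT gates that checks a non-trivial factorisation.
Let $H_P$ be the sum of the penalties $ab-2z(a+b)+3z$ for each gate $z=ab$,
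$(a+z-1)^2$ for each gate $z=1-a$, and $1-z$ for the output bit. Its ground
states are the accepting evaluations. Shor's algorithm \cite{Shor}, followed
by evaluation of the check, finds one with $p\ge\frac12$. Hadamard and Toffoli
gates, with basis-state ancillas, simulate it with polynomial overhead
\cite{Shi,Aharonov}. Add the resulting $H_C$ to Eq.~\eqref{eq:HG} as the
further block, taking $n$ polynomially large and above the size and norm of
$H_C$. Each block obeys its own master equation, so at $\tau=0$
Theorems~\ref{thm:sep}(b) and \ref{thm:univ} apply together.
Theorem~\ref{thm:sep}(a) gives the lower bound.
\end{proof}

\section{Conclusion}

We have shown that the improvement observed in Ref.~\cite{Source} can grow
superpolynomially with system size. Two coupling strengths reduce the time to
solution from $e^{\Omega(\sqrt N)}$ to a polynomial, even when the uniformly
coupled annealer may choose its annealing time and coupling freely. This
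separation needs no complexity assumption. With a common bath, site-dependent
couplings also allow a classical Ising system to run any quantum algorithm,
and so to outperform all classical algorithms if factoring is hard.

The problems are constructed for the purpose, and their fields, interactions
and bath cut-off grow polynomially with size. Our statements concern the
exact ground state, the exponential schedule and Eq.~\eqref{eq:ME}, and the
successful protocols use a fast anneal. It remains open whether a similar
gain occurs on random or bounded-degree graphs, and whether
Theorem~\ref{thm:univ} survives the inclusion of the Lamb shift.

\end{document}
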